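# On the Local and Global Structure of BV Solutions to Balance Laws with Arbitrary Characteristic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small BV fractional-step solutions of strictly hyperbolic systems of balance laws. Nothing is assumed on the characteristic fields, and the source may depend on $(t,x,u)$. At every point, interaction points included, the solution has a unique blow-up, which is self-similar. All discontinuities lie on countably many curves whose speed has bounded variation, and this regularity is optimal. Outside a countable set, the wave-front picture obtained by Ancona, Caravenna and Marson for piecewise genuinely nonlinear fields holds at each jump with finitely many contact states, hence at each jump for a generic flux. An example shows that this picture fails for a general smooth flux.

*Mathematics Subject Classification:* 35L65, 35L67.

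## 1. Introduction

This paper concerns the initial value problem
$$u_t+f(u)_x=g(t,x,u),\qquad u(0,\cdot)=\bar u,\qquad 0\le t\le T. \tag{1.1}$$
The flux is smooth near $0\in\mathbb R^N$, and $Df(u)$ has real eigenvalues $\lambda_1(u)<\dots<\lambda_N(u)$ with right eigenvectors $r_i(u)$. Functions of $x$ are taken right continuous, and $\|v\|_{BV}=\sup|v|+\operatorname{TV}v$. On the source we assume:

**(G)** $g$ is Borel measurable and continuous in $u$. There are $\delta_*>0$ and $\kappa\in L^1(0,T)$ such that $\|g(t,\cdot,v(\cdot))\|_{BV}\le\kappa(t)$ whenever $\|v\|_{BV}\le\delta_*$.

Ancona, Caravenna and Marson [ACM] described the structure of solutions when $g=g(u)$ is Lipschitz and each field is linearly degenerate or piecewise genuinely nonlinear. We improve their theorem in three directions.

1. For every flux we describe the solution at *every* point, with no exceptional set (Theorem 2).
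2. For every flux we cover the discontinuities by curves whose speed has bounded variation, with the optimal order for their number. The fine picture of [ACM] is obtained under a condition on the individual jump (Theorem 3).
3. We show that the regularity of the curves cannot be improved, and that the condition on the jump cannot be removed (Theorem 4).

### 1.1. Earlier results

- For genuinely nonlinear or linearly degenerate conservation laws, the local and global structure is due to DiPerna [Di], Bressan and LeFloch [BL], and Bressan [Br, Ch. 10].
- The global structure for piecewise genuinely nonlinear fields is due to Liu [Li] and to Bianchini and Yu [BY1], and in the presence of a source to [ACM]. An example in [BY1] shows that for a general flux the jump set can have positive length and contain no arc.
- For a scalar conservation law with arbitrary flux, Bianchini and Yu [BY2] prove continuity off countably many Lipschitz curves, and nontangential limits outside a countable set. Bounded solutions are treated in [BMa].
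- For general homogeneous systems, the quadratic estimate of Bianchini and Modena [BMo] controls the total change of the wave speeds and leads to a Lagrangian representation [Mo]. We need only the simpler cubic potential of Bianchini [Bi].

Besides the calculus of BV functions [AFP], we use the following three results.

**(S1)** [BB] The system $u_t+f(u)_x=0$ generates a semigroup $S$ of weak solutions on functions of small BV norm. There is a constant $L$ such that $\operatorname{TV}S_tv\le L\operatorname{TV}v$, $\|S_tv-S_sv\|_{L^1}\le L|t-s|$, and
$$\int_a^b|S_tv-S_tw|\le L\int_{a-Lt}^{b+Lt}|v-w|.$$

**(S2)** [BDL] A weak solution of the homogeneous system in $C([0,T];L^1)$, with small total variation and with all approximate jumps admissible in the sense of Liu, is a trajectory of $S$.

**(M)** [VZ, Lemma 4.8] Let $y_1,\dots,y_n$ be differences of convex functions on an open interval. If $y$ is continuous and $y(t)\in\{y_1(t),\dots,y_n(t)\}$ for all $t$, then $y$ is a difference of convex functions.

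### 1.2. The class of solutions and a motivating model

Let $t_k=kT/n$ and $u^n(0)=\bar u$. Let $u^n$ evolve by $S$ on each $[t_{k-1},t_k)$, and set
$$u^n(t_k)=u^n(t_k-)+H_k,\qquad H_k=\int_{t_{k-1}}^{t_k}g(t,\cdot,u^n(t_k-))\,dt .$$
We fix a small $\delta_0\le\delta_*$, depending only on $f$ and $\delta_*$, and put $\mathsf V=\|\bar u\|_{BV}+\int_0^T\kappa$.

**Definition 1.** A function $u$ is a *small fractional-step solution* if, along a subsequence, $\sup_t\|u^n(t)\|_{BV}\le\delta_0$ and $u^n(t)\to u(t)$ in $L^1_{\rm loc}$ for every $t$.

By (S1), (G) and dominated convergence, such a $u$ belongs to $C([0,T];L^1_{\rm loc})$ and solves (1.1) weakly. One exists whenever $\mathsf V$ is small (Proposition 12). For $g=0$ these are the small trajectories of $S$.

The class also contains the small solutions considered in [ACM, §3]. Those are trajectories of an $L^1$-Lipschitz evolution operator that differs from one step of the scheme by $o(T/n)$, and summing these errors shows that $u^n$ converges to them.

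An example is damped elasticity, $v_t-w_x=0$, $w_t-p(v)_x=-\alpha(t,x)w$, with $p$ smooth, $p'>0$ and $\alpha\in L^1_tBV_x$. The stress law may be affine on one interval and nonlinear elsewhere, in which case the fields are neither linearly degenerate nor piecewise genuinely nonlinear.

We keep the conservation form and the smallness of the variation. Under (G) alone we do not claim that every admissible solution is a fractional-step limit.

### 1.3. Statement of the results

An $i$-jump $(u^L,u^R)$ of speed $\sigma$ is *admissible* if the Rankine–Hugoniot speed is at least $\sigma$ along the arc of the $i$-th Hugoniot curve of $u^L$ that ends at $u^R$. Its *contact states* are the points $z$ of this arc, ends included, with $f(z)-f(u^L)=\sigma(z-u^L)$.

A *curve of BV speed* is a Lipschitz function $y$ on an open time interval with $\dot y\in BV$.

In Theorems 2 and 3, $u$ is a small fractional-step solution. For $P=(t_0,x_0)\in(0,T)\times\mathbb R$ we write $u^L=u(t_0,x_0-)$ and $u^R=u(t_0,x_0+)$.

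**Theorem 2 (Local structure).** *For every $P$ there are $U_+,U_-\in BV(\mathbb R)$ such that, for each $t$ with $\pm t>0$,*
$$u(t_0+rt,\,x_0+r\,\cdot)\to U_\pm(\cdot/t)\quad\text{in }L^1_{\rm loc}\text{ as }r\downarrow0 .$$
*This limit, called the tangent at $P$, is a weak solution of the homogeneous system with admissible jumps. For $t>0$ it is the solution of the Riemann problem $(u^L,u^R)$. Moreover, for all $\xi\in[-\infty,\infty]$ outside a countable subset of $\mathbb R$,*
$$u(t,x)\to U_\pm(\xi)\quad\text{as }(t,x)\to P,\quad \pm(t-t_0)>0,\quad \frac{x-x_0}{t-t_0}\to\xi. \tag{1.2}$$

The $i$-th field is *piecewise genuinely nonlinear* if the zero set of $r_i\cdot\nabla\lambda_i$ is a hypersurface, possibly empty or disconnected, transversal to $r_i$. It is *of finite type* if at each state $(r_i\cdot\nabla)^k\lambda_i\ne0$ for some $k\ge1$. For a generic flux all fields are of finite type [GL].

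**Theorem 3 (Global structure).** *There are a countable set $\Theta$ and a countable family $\mathcal J$ of curves of BV speed with the following properties, where $C$ depends only on $f$.*

*(a) For each $\beta>0$, the points where the oscillation of $u$ is at least $\beta$ lie on at most $C\mathsf V/\beta$ curves of $\mathcal J$. These are defined on all of $(0,T)$ and satisfy $\operatorname{TV}\dot y\le C\mathsf V/\beta$.*

*(b) If $P\notin\Theta$ and $u^L=u^R$, then $u$ is continuous at $P$.*

*(c) If $P\notin\Theta$ and $u^L\ne u^R$, then the tangent at $P$ is a single admissible $i$-jump $(u^L,u^R)$, of some speed $\sigma$. The limit (1.2) holds for all $\xi\ne\sigma$, and every cluster value of $u$ at $P$ is a contact state.*

*(d) Suppose in (c) that the jump has finitely many contact states, listed in order as $u^L=z^0,\dots,z^p=u^R$. Then there are $y_1,\dots,y_p\in\mathcal J$ with $y_1\le\dots\le y_p$ near $t_0$, $y_k(t_0)=x_0$, $\dot y_k(t_0)=\sigma$, and*
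$$u(t,x)\to z^k\quad\text{as }(t,x)\to P\text{ with }y_k(t)<x<y_{k+1}(t),\qquad k=0,\dots,p .$$
*Here $y_0=-\infty$ and $y_{p+1}=+\infty$. If instead the $i$-th field is linearly degenerate, the same holds with $p=1$, $z^0=u^L$, $z^1=u^R$.*

*(e) If the $i$-th field is piecewise genuinely nonlinear or of finite type, every $i$-jump has finitely many contact states.*

Parts (d) and (e) recover the description of jumps in [BY1, ACM]. Staircase data for a linear equation show that the order $\mathsf V/\beta$ for the number of curves is optimal.

**Theorem 4 (Optimality).**

*(a) Every curve with $\|\dot y\|_{BV}$ small is a shock curve of a small entropy solution of Burgers' equation. Hence the curves of Theorem 3 cannot be required to have absolutely continuous speed, even after countably many points are discarded.*

*(b) There is a smooth strictly hyperbolic $2\times2$ system of conservation laws having semigroup trajectories of arbitrarily small BV norm with the following property. For every countable family of continuous curves, there are uncountably many jump points $P$ at which no curve $y$ of the family through $P$ satisfies $u(t,x)\to u^R$ as $(t,x)\to P$, $x>y(t)$.*

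The main tool is inequality (3.1). It says that the waves, distributed in position and speed, solve the free transport equation up to two speed derivatives of finite measures. It resembles the kinetic formulation of sticky particles in [BG].

## 2. Piecewise constant approximations

After a linear change of $u$ and a change $x\mapsto ax+bt$ with $a>0$, we may assume that $Df(0)$ is diagonal with entries in $(0,1)$. From now on the source enters only through the bounds $|g|\le\kappa$ and $\|H_k\|_{BV}\le\int_{t_{k-1}}^{t_k}\kappa$, which survive these changes up to a constant factor.

Fix disjoint compact intervals $\Lambda_i\subset(0,1)$ with $\lambda_i(0)$ in their interiors, and let $\Lambda=\bigcup_i\Lambda_i$. All states have size $O(\delta)$, where $\delta$ is small and $\delta_0\ll\delta$. Constants do not depend on $\delta$.

### 2.1. The Riemann problem

We use a variant of the construction in [BB, Bi]. Fix $i$ and normalize $r_i\cdot e_i=1$. For $\sigma\in\Lambda_i$, the matrix $Df(u)-\sigma$ with its $i$-th row and column deleted is invertible. Therefore
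$$|z-\bar z|\le C\sum_{j\ne i}|f_j(z)-f_j(\bar z)-\sigma(z_j-\bar z_j)|\qquad\text{if }z_i=\bar z_i, \tag{2.1}$$
and there are unique smooth $r(u,\sigma)\in\mathbb R^N$ and $\tilde\lambda(u,\sigma)\in\mathbb R$ with
$$(Df(u)-\sigma)\,r=(\tilde\lambda-\sigma)\,e_i,\qquad r\cdot e_i=1 .$$
At $u=0$ we have $r=e_i$ and $\tilde\lambda=\lambda_i(0)$, so $r_\sigma$ and $\tilde\lambda_\sigma$ are $O(\delta)$. At $\sigma=\lambda_i(u)$ we have $r=r_i(u)$ and $\tilde\lambda=\sigma$. Thus
$$\tilde\lambda-\sigma=(\lambda_i(u)-\sigma)\,\mathsf a,\qquad r-r_i(u)=(\lambda_i(u)-\sigma)\,\mathsf b, \tag{2.2}$$
with $\mathsf a,\mathsf b$ smooth in $(u,\sigma)$ and $\mathsf a=1+O(\delta)$.

**Jumps.** Given $u^L$ and $\sigma\in\Lambda_i$, let $\Gamma'=r(\Gamma,\sigma)$ with $\Gamma(u_i^L)=u^L$. Then $\Gamma_i(\gamma)=\gamma$ and
$$f(\Gamma(\gamma))-\sigma\Gamma(\gamma)=f(u^L)-\sigma u^L+\mathcal D(\gamma)e_i,\qquad \mathcal D(\gamma)=\int_{u^L_i}^\gamma(\tilde\lambda(\Gamma,\sigma)-\sigma).$$
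By (2.1), the solutions of $f(z)-\sigma z=f(u^L)-\sigma u^L$ are the points $\Gamma(\gamma)$ with $\mathcal D(\gamma)=0$.

For fixed $\gamma$ we have $\partial_\sigma\mathcal D=-(1+O(\delta))(\gamma-u_i^L)$, and $\mathcal D$ vanishes when $\sigma$ is the speed of the Hugoniot point with $i$-th component $\gamma$. Hence an $i$-jump $(u^L,u^R)$ of speed $\sigma$ is admissible if and only if
$$(u^R_i-u^L_i)\,\mathcal D(\gamma)\ge0\quad\text{for all }\gamma\text{ between }u_i^L\text{ and }u_i^R. \tag{2.3}$$

**Waves.** If $F$ is Lipschitz on an interval, put $\Pi F'=(\operatorname{conv}F)'$. Then $\Pi\varphi(\tau)=\sup_{a<\tau}\inf_{b>\tau}\frac1{b-a}\int_a^b\varphi$ almost everywhere. So $\Pi$ preserves order and integrals, and is therefore nonexpansive in $L^1$.

Fix a state $a$ and a size $s$ of sign $\pm$. For measurable $\sigma:[0,|s|]\to\Lambda_i$ define
$$z'=\pm r(z,\sigma),\quad z(0)=a,\qquad F(\tau)=\int_0^\tau\tilde\lambda(z,\sigma),\qquad \mathcal T\sigma=\Pi F'.$$
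The map $\mathcal T$ has Lipschitz constant $O(\delta)$ in $L^1$. Its fixed point defines the *$i$-wave of size $s$* from $a$, with end state $T_i(s)a=z(|s|)$.

For this fixed point let $G=\operatorname{conv}F$. Then $\sigma=G'$ and
$$f(z)'-\sigma z'=\pm(F-G)'e_i . \tag{2.4}$$
By (2.2) and Rolle's theorem, for almost every $\tau$,
$$\sigma(\tau)=\lambda_i(z(\tau')), \tag{2.5}$$
where $\tau'=\tau$ if $F(\tau)=G(\tau)$, and otherwise $\tau'$ lies in the same component of $\{F>G\}$ as $\tau$.

Put $\tau(\xi)=|\{\sigma\le\xi\}|$ and $U(\xi)=z(\tau(\xi))$. Since $F=G$ at $\tau(\xi)$, (2.4) gives $D[f(U)]=\xi\,DU$. So $U(x/t)$ is a weak solution, and its jumps satisfy (2.3). For the same reason, cutting a wave at $\tau(\xi)$ produces two waves with unchanged speeds.

To a wave of sign $\pm$ we attach the measures $\theta^\pm=\sigma_\#(d\tau)$ and $\theta^\mp=0$ on $\Lambda$. Let $\|\cdot\|_*$ be the norm dual to that of $C^1(\Lambda)$.

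**Lemma 5.**

*(i) Replacing $a$ by $\bar a$ changes $\sigma$ and $z'$ by at most $C|s||a-\bar a|$ in $L^1$.*

*(ii) Replacing $s$ by $\bar s$ changes $\theta^\pm$ by at most $C|s-\bar s|$ in $\|\cdot\|_*$, and $T_i(s)a-T_i(\bar s)a=(s-\bar s)(e_i+O(\delta))$.*

*Proof.* In (i), $\mathcal T\sigma$ changes by at most $C|s||a-\bar a|$ for each fixed $\sigma$, and the contraction principle applies.

In (ii), by symmetry and by passing through size $0$, we may assume $0\le\bar s<s$. Replace $F'$ by the constant $1$ on $[\bar s,s]$. This changes $\Pi F'$ by at most $s-\bar s$ in $L^1$. On $[0,\bar s]$ the result is the derivative of the convex envelope of $F|_{[0,\bar s]}$. So $\sigma|_{[0,\bar s]}$ is within $C(s-\bar s)$ of the fixed point for size $\bar s$. Both claims follow, the second because $r-e_i$ and $r_\sigma$ are $O(\delta)$. ∎

By Lemma 5, the map $(s_1,\dots,s_N)\mapsto T_N(s_N)\cdots T_1(s_1)a-a$ is an $O(\delta)$-Lipschitz perturbation of the identity. So two states $a,b$ are joined by waves of unique sizes $s_i$, with $\sum|s_i|$ comparable to $|b-a|$.

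We call $U[a,b]$ the resulting Riemann solution, and $\theta^\pm[a,b]$ the sum of the measures of its waves. Lemma 5 also gives
$$\|\theta^\pm[a,b]-\theta^\pm[\bar a,\bar b]\|_*\le C|(b-a)-(\bar b-\bar a)|+C|b-a||a-\bar a|. \tag{2.6}$$

### 2.2. Interaction estimates

When two waves of the same family and sign merge, their speeds are averaged, up to a cubic error.

**Lemma 6.** *Let $(z,\sigma)$ be the concatenation of two consecutive $i$-waves whose sizes $s',s''$ have the same sign. There is an interval $J$ with the following property. Let $\sigma^*$ be obtained from $\sigma$ by replacing it on $J$ with its mean, and put $A=|J|\int_J|\sigma-\sigma^*|$. Then $\int|\sigma-\sigma^*|^2\le CA$. Moreover, the wave of size $s'+s''$ from $z(0)$ has speed within $CA$ of $\sigma^*$ in $L^1$, and end state within $CA$ of that of $z$.*

*Proof.* Take $s',s''>0$; the other case is symmetric. Let $F$ and $G$ be the primitives of $\tilde\lambda(z,\sigma)$ and $\sigma$ on $[0,s'+s'']$, and let $G^*=\operatorname{conv}F$. Then $G^*\le G\le F$.

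Let $J$ be the component of $\{G^*<F\}$ containing $s'$, or $J=\emptyset$ if there is none. Then $G^*$ is affine on $J$ and equals $G$ outside $J$, so $\sigma^*=(G^*)'$. Put $d=G-G^*$. Then $A=|J|\int|d'|$ and $\int d\le A$.

Since $F=G$ at the ends of $J$, (2.5) gives $|d'|\le C|J|$. This proves the first claim.

Let $R$ and $c$ be the values of $r_\sigma$ and $\tilde\lambda_\sigma$ at $(z(s'),\sigma^*|_J)$. Then
$$r(z,\sigma^*)=z'-Rd'+O(|J||d'|),\qquad \tilde\lambda(z,\sigma^*)=F'-cd'+O(|J||d'|).$$
Let $z^*$ solve $(z^*)'=r(z^*,\sigma^*)$ with $z^*(0)=z(0)$. The function $\omega=z^*-z+Rd$ satisfies $|\omega'|\le C(|\omega|+d+|J||d'|)$, so $|\omega|\le CA$. Hence the end states of $z^*$ and $z$ differ by at most $CA$, and
$$\|\tilde\lambda(z^*,\sigma^*)-(F-cd)'\|_{L^1}\le CA .$$
Since $|c|\le1$, we have $F-cd\ge G^*$, with equality wherever $F=G^*$. Thus $\operatorname{conv}(F-cd)=G^*$. It follows that $\|\mathcal T\sigma^*-\sigma^*\|_{L^1}\le CA$, and the contraction principle concludes the proof. ∎

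Consider a finite list of states. Let $s_{\alpha,i}$ be the sizes in its $\alpha$-th Riemann problem, and let $\theta$ be the sum of all the measures $\theta^\pm$. Following [Gl, Bi], set
$$V=\sum_{\alpha,i}|s_{\alpha,i}|,\qquad Q=\sum_{\alpha<\beta,\ i>j}|s_{\alpha,i}s_{\beta,j}|+\iint|\sigma-\sigma'|\,d\theta\,d\theta,\qquad \Upsilon=V+C_0Q .$$

**Proposition 7.** *Let $C_0$ be large and $V=O(\delta)$. Deleting a state $b$, with neighbours $a$ and $c$, decreases $\Upsilon$ by an amount $\Delta\ge0$, and for all $\psi$*
$$\Big|\int\psi\,d\big(\theta^\pm[a,c]-\theta^\pm[a,b]-\theta^\pm[b,c]\big)\Big|\le C\Delta\,\|\psi\|_{C^2(\Lambda)} . \tag{2.7}$$

*Proof.* Let $s',s'',s$ be the sizes for $(a,b)$, $(b,c)$, $(a,c)$. We transform the chain of incoming waves into the outgoing one. By Lemma 5(i), moving an intermediate state by $\epsilon$ changes the later states, and the later speeds in $L^1$, by $O(\epsilon)$.

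*Step 1: Reordering.* Transpose adjacent waves until the families appear in increasing order. By Lemma 5(i), the end state and the measures change by $O(A_1)$, where $A_1=\sum_{i>j}|s_i's_j''|$.

*Step 2: Merging.* Replace each pair of $i$-waves by one wave of size $s_i'+s_i''$. For pairs of equal sign apply Lemma 6, and let $A_2$ be the sum of the numbers $A$.

Let $A_3=\sum\min(|s_i'|,|s_i''|)$, summed over the pairs of opposite sign. By Lemma 5, these pairs change the measures by $O(A_3)$ and the end state by $O(\delta A_3)$.

*Step 3: Correcting the sizes.* The end state is now within $C(A_1+A_2+\delta A_3)$ of $c$. Hence
$$|s-s'-s''|\le C(A_1+A_2+\delta A_3).$$
Put $\bar A=A_1+A_2+A_3$. Altogether, the measures have undergone perturbations of size $O(\bar A)$ in $\|\cdot\|_*$, and the averagings of Lemma 6. By Taylor's formula, an averaging changes $\int\psi(\sigma)\,d\tau$ by at most $\|\psi''\|_\infty\int|\sigma-\sigma^*|^2$. This proves (2.7) with $\bar A$ in place of $\Delta$.

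*Step 4: The functional.* By Jensen's inequality, an averaging does not increase $\int_J|\sigma(\tau)-\sigma'|\,d\tau$ for any $\sigma'$. It also removes the term $\iint_{J\times J}|\sigma(\tau)-\sigma(\tau')|\ge A$. So the increments of $V$ and $Q$ are at most
$$-2A_3+C(A_1+A_2+\delta A_3)\qquad\text{and}\qquad -A_1-A_2+CV\bar A .$$
Taking $C_0=C+2$ and then $\delta$ small gives $\Delta\ge\bar A$. ∎

### 2.3. Wave measures

A *step function* is a compactly supported piecewise constant $w$, with finitely many jumps $x_\alpha$ and with $\operatorname{TV}w\le\delta$. On $\mathbb R\times\Lambda$ define
$$m^\pm[w]=\sum_\alpha\delta_{x_\alpha}\otimes\theta^\pm[w(x_\alpha-),w(x_\alpha)],\qquad M[w]=\sum_\alpha\delta_{x_\alpha}\otimes DU[w(x_\alpha-),w(x_\alpha)].$$
Let $\mathcal W$ be the set of limits $(v,m^+,m^-)$ of triples $(w_\nu,m^+[w_\nu],m^-[w_\nu])$, where the functions converge in $L^1_{\rm loc}$ and the measures vaguely. This set is closed, and invariant under translations and positive dilations of $x$.

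We write $m=m^++m^-$ and call $\rho$ its $x$-marginal. When a family $i$ is fixed, $\hat\rho$ is the $x$-marginal of the part of $m$ with $\sigma\notin\Lambda_i$.

**Lemma 8.** *Let $(v,m^+,m^-)\in\mathcal W$.*

*(i) There is a vector measure $M$ with $|M|\le2m$ such that $Dv$ and $D[f(v)]$ are the $x$-marginals of $M$ and $\sigma M$. On $\mathbb R\times\Lambda_i$ we have $M_i=m^+-m^-$.*

*(ii) If $m(\{x_0\}\times\cdot)$ is concentrated at $\sigma_0\in\Lambda_i$, then $(v(x_0-),v(x_0+))$ is an admissible $i$-jump of speed $\sigma_0$, possibly trivial.*

*(iii) The diffuse part of $Dv$ satisfies $|D^dv-r_i(v)D^dv_i|\le C\hat\rho$.*

*(iv) If the $i$-th field is linearly degenerate, then $|D[\lambda_i(v)]|\le C\hat\rho$. Moreover $|\sigma-\lambda_i(v(x\pm))|\le C\hat\rho(\{x\})$ for all $(x,\sigma)\in\operatorname{supp}m$ with $\sigma\in\Lambda_i$.*

*Proof.* We may assume $w_\nu\to v$ almost everywhere.

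(i) Take a vague limit of $M[w_\nu]$.

(ii) Write $v^L,v^R$ for the two states. The Rankine–Hugoniot relation follows from (i). Suppose $v_i^L<\gamma<v_i^R$; the other case is symmetric.

Along a subsequence choose intervals $I_\nu$ shrinking to $x_0$, such that the values of $w_\nu$ at their ends tend to $v^L,v^R$ and
$$\int_{I_\nu\times\Lambda}|\sigma-\sigma_0|\,dm[w_\nu]\to0 .$$
Concatenate the paths $z$ of the waves in $I_\nu$. The waves of families $j\ne i$ have total size $o(1)$, and negative $i$-waves decrease $z_i$. So some point $z^\nu$ on a positive $i$-wave has $z^\nu_i\to\gamma$.

Integrate (2.4) up to that point. Since $F=G$ at the ends of each wave,
$$f(z^\nu)-\sigma_0z^\nu=f(v^L)-\sigma_0v^L+c_\nu e_i+o(1),\qquad c_\nu\ge0 .$$
By (2.1), $z^\nu\to\Gamma(\gamma)$. Hence $\mathcal D(\gamma)\ge0$, which is (2.3).

(iii) Let $I$ be an open interval and $\bar x\in I$. By (2.2) and (2.5), a step function satisfies
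$$|Dw-r_i(w(\bar x))Dw_i|(I)\le C\hat\rho(I)+C\rho(I)^2 .$$
Passing to the limit on relatively compact subintervals gives the same bound for $|D^dv-r_i(v)D^dv_i|(I)$. After removing finitely many points, $I$ splits into open intervals of arbitrarily small $\rho$-measure. Summing over them eliminates the quadratic term.

(iv) The integral curve of $r_i$, with its constant speed $\lambda_i$, is a fixed point of $\mathcal T$. So $\lambda_i$ is constant along each $i$-wave and equals its speed. For a step function, the variation of $\lambda_i$ along all waves in $I$ is therefore at most $C\hat\rho(I)$. Pass to the limit, and shrink $I$ for the second claim. ∎

## 3. Convergence of the approximations and local structure

We first show that a kinetic inequality forces the tangents to be unique. We then prove this inequality for fractional-step solutions.

### 3.1. Wave representations and their tangents

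**Definition 9.** A *wave representation* of $u$ consists of measures $m^\pm_t$, with $(u(t),m_t^+,m_t^-)\in\mathcal W$ for every $t$, and a bounded nondecreasing function $E$, such that
$$\Big|\Big[\int\Psi\,d\mu_t\Big]_{t_1}^{t_2}-\int_{t_1}^{t_2}\!\!\int(\Psi_t+\sigma\Psi_x)\,d\mu_t\,dt\Big|\le\big(E(t_2)-E(t_1)\big)\sup_{t_1\le t\le t_2,\ x}\|\Psi(t,x,\cdot)\|_{C^2(\Lambda)} \tag{3.1}$$
for $\mu=m^+,m^-,m$, for all $t_1<t_2$, and for all smooth compactly supported $\Psi(t,x,\sigma)$.

By cut-off and mollification, (3.1) extends to all $\Psi$ for which $\Psi,\Psi_t,\Psi_x,\Psi_\sigma,\Psi_{\sigma\sigma}$ are bounded and continuous.

Taking $\Psi$ independent of $t$ shows that $\mu_t$ has one-sided limits $\mu_{t\pm}$ in the narrow topology. They equal $\mu_t$ where $E$ is continuous. For $P=(t_0,x_0)$ we put
$$\theta_\pm=m_{t_0\pm}(\{x_0\}\times\cdot\,).$$

**Lemma 10.** *Let $r_n=t_n-t_0\to0\pm$, and let $\eta_n\to0$ with $\eta_n/|r_n|\to\infty$. Restrict $\mu_{t_n}$ to $\{|x-x_0|\le\eta_n\}$ and push it forward by $(x,\sigma)\mapsto((x-x_0)/r_n,\sigma)$. These measures converge narrowly to the image of $\mu_{t_0\pm}(\{x_0\}\times\cdot)$ under $\sigma\mapsto(\sigma,\sigma)$.*

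*Proof.* For $\zeta\in C_c^\infty$ use
$$\Psi=\zeta\Big(\frac{x-x_0-\sigma(t-t_0)}{r_n}+\sigma,\ \sigma\Big).$$
Then $\Psi_t+\sigma\Psi_x=0$. The $C^2$ norm of $\Psi$ in $\sigma$ is bounded between $t_0$ and $t_n$, uniformly in $n$. So (3.1) gives
$$\int\zeta\Big(\frac{x-x_0}{r_n},\sigma\Big)d\mu_{t_n}=\int\zeta\Big(\frac{x-x_0}{r_n}+\sigma,\sigma\Big)d\mu_{t_0\pm}+O\big(|E(t_n)-E(t_0\pm)|\big).$$
Dominated convergence yields vague convergence. The upper limit of the masses is at most $\mu_{t_0\pm}(\{x_0\}\times\Lambda)$, so the convergence is narrow. ∎

**Proposition 11.** *Let $u\in C([0,T];L^1_{\rm loc})$ satisfy $|u_t+f(u)_x|\le\kappa(t)$ and have a wave representation. Then the conclusions of Theorem 2 hold, and (1.2) holds whenever $\theta_\pm(\{\xi\})=0$.*

*Proof.* Let $r_n\to0\pm$, and let $U$ be a subsequential limit of $U_n(\xi)=u(t_0+r_n,x_0+r_n\xi)$. By Lemmas 10 and 8, the jumps of $U(x/t)$ are admissible, $DU$ is supported in the interior of $\Lambda$, and $D[f(U)]=\xi\,DU$. Moreover
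$$DU_i=\pm(m^+_{t_0\pm}-m^-_{t_0\pm})(\{x_0\}\times\cdot\,)\quad\text{on }\Lambda_i . \tag{3.2}$$

Between times $t_0$ and $t_0+r_n$, the mean of $u$ over an interval of length $R|r_n|$ changes by at most $C/R+o(1)$. Letting $R\to\infty$ shows that $U(x/t)$ equals $u^L$ for $x\ll0$ and $u^R$ for $x\gg0$.

Let $\bar U$ be another such limit, and suppose that it agrees with $U$ at the left end $a$ of $\Lambda_i$. By (3.2), $U_i=\bar U_i$ on $\Lambda_i$. Since $D[f(U)-\xi U]=-U\,d\xi$, (2.1) gives
$$|U-\bar U|(\xi)\le C\int_a^\xi|U-\bar U|\qquad\text{on }\Lambda_i .$$
So $U=\bar U$ on $\Lambda_i$, and by induction on $i$ everywhere. The limit is therefore unique.

To identify $U_+$, glue to it at $x=\mp1$ the Riemann solutions with data $(0,u^L)$ and $(u^R,0)$. Do the same with $U[u^L,u^R]$, and apply (S2) for a short time.

Finally, $|DU_n|$ is bounded by twice the rescaled $\rho_{t_0+r_n}$. If $\xi$ is not an atom of $\theta_\pm$, Lemma 10 shows that the variation of $U_n$ on a small neighbourhood of $\xi$, intersected with $\{|\xi'|\le\eta_n/|r_n|\}$, is small for large $n$. This includes $\xi=\pm\infty$. Since $\eta_n$ may tend to $0$ arbitrarily slowly, (1.2) follows. ∎

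### 3.2. The algorithm and its convergence

**Proposition 12.** *Every small fractional-step solution has a wave representation with*
$$\sup_t m_t(\mathbb R\times\Lambda)+E(T)-E(0)\le C\mathsf V .$$
*If $\mathsf V$ is small enough, such a solution exists.*

*Proof.* Fix a countable dense family of test functions.

*Step 1: Compactness.* Suppose that step functions $w_\nu(t)$ converge to $u(t)$ for each $t$. Suppose that $m^\pm[w_\nu(t)]$ satisfy (3.1) for each test function of the family, with uniformly bounded $E_\nu$, up to an error that vanishes uniformly in $t_1,t_2$.

By Helly's theorem we may assume $E_\nu\to E$ pointwise. We may also assume that the measures converge at $0$, at $T$, at rational times and at the jumps of $E$. The approximate inequality then forces convergence at every time. The limit is a wave representation of $u$, after doubling $E$ to cover $\mu=m$.

*Step 2: The homogeneous system.* We run Glimm's scheme [Gl] on $[0,\tau]$, with mesh $\epsilon$ in both variables. The datum is a step function $w$ with $\operatorname{TV}w\ll\delta$, whose jumps are first moved to the grid. Let $\vartheta_k$ be independent and uniformly distributed in $(0,1)$.

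To pass from $w_k$ to $w_{k+1}$, cut each Riemann solution at speed $\vartheta_k$, move the faster part one cell to the right, and merge the two parts now located at each grid point. Cutting leaves $\Upsilon$ unchanged, and merging deletes a state. By Proposition 7, $\Upsilon_k$ is nonincreasing, and the increment of $\int\Psi\,dm^\pm[w_k]$ is
$$\epsilon\int(\Psi_t+\sigma\Psi_x)\,dm^\pm[w_k]+\epsilon\int(\mathbf 1_{\sigma>\vartheta_k}-\sigma)\Psi_x\,dm^\pm[w_k]+O(\epsilon^2),$$
up to an error of at most $C(\Upsilon_k-\Upsilon_{k+1})\sup_x\|\Psi((k+1)\epsilon,x,\cdot)\|_{C^2}$.

Likewise, the error at step $k$ in the weak form of the equation, for a test function $\phi$, is
$$\epsilon\int(\mathbf 1_{\sigma>\vartheta_k}-\sigma)\,\phi\,dM[w_k]+O(\epsilon^2).$$
The terms containing $\vartheta_k$ are martingale differences of size $O(\epsilon)$. By Doob's inequality, the maximum of their partial sums is $O(\sqrt\epsilon)$ in mean square. So we can choose samples for which these errors vanish as $\epsilon\to0$, for all test functions of the family.

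Since $\|w_{k+1}-w_k\|_{L^1}\le C\epsilon$, a subsequence converges in $L^1$, uniformly in time, to a weak solution $v$. By Step 1, $v$ has a wave representation. By Proposition 11 its approximate jumps are admissible. Hence $v(t)=S_tw$ by (S2).

*Step 3: The source.* Fix $n$. Start from a step function close to $\bar u$, and run Step 2 on each $[t_{k-1},t_k)$. At $t_k$ add a step function $H$ close to $H_k$. Each of these approximations can be chosen with variation at most twice the BV norm of the function it approximates.

By (2.6), adding $H$ changes $\Upsilon$ by at most $C\operatorname{TV}H$, and changes $\int\Psi\,dm^\pm$ by at most $C\operatorname{TV}H\,\sup_x\|\Psi(t_k,x,\cdot)\|_{C^1}$.

To keep $\Upsilon$ small we use restarts. If at $t_k$ the integral of $\kappa$ since the last restart exceeds $\delta_0$, we do not add $H$, and start again from a step function close to $u^n(t_k)$. Then $\Upsilon\le C\delta_0$ throughout. Each restart contributes at most $C\delta_0$ to $E$, and there are at most $\delta_0^{-1}\int\kappa$ of them. Thus $\Upsilon$, its total variation in time, and the resulting $E_n$ are all bounded by $C\mathsf V$.

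Choose the approximations accurate enough on a large interval, and choose the $n$ meshes small enough, one after another. By (S1) and Step 2, the resulting function is within $1/n$ of $u^n(t)$ in $L^1(-n,n)$ for all $t$. Its error in (3.1) is at most $1/n$ for the first $n$ test functions. Step 1 now gives the representation.

If $\mathsf V$ is small, there are no restarts. Induction on $k$, with arbitrarily accurate approximations, then gives $\|u^n(t)\|_{BV}\le C\mathsf V\le\delta_0$. Helly's theorem provides a limit. ∎

Propositions 11 and 12 prove Theorem 2.

## 4. Qualitative properties of the solution

We fix a representation as in Proposition 12 and prove Theorem 3.

- §4.1 constructs the covering curves and proves (a).
- §4.2 shows that the interaction points are countable.
- §4.3 proves a maximum principle, and deduces (b) and (c).
- §§4.4–4.5 prove (d).
- §4.6 proves (e).

### 4.1. A convex majorant and the discontinuity curves

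The next lemma uses the fact that a planar divergence-free positive symmetric tensor has a convex potential; compare [Se].

**Lemma 13.** *There are a constant $\mathsf M\le C\mathsf V$ and a convex function $\Phi$ on $(0,T)\times\mathbb R$ such that $|\Phi_t|\le\mathsf M$, $0\le\Phi_x\le\mathsf M$, and $\Phi_{xx}(t,\cdot)\ge\rho_{t\pm}$ for every $t$.*

*Proof.* Let $m^{(k)}_t$ be the $x$-marginal of $\sigma^km_t$. By (3.1),
$$\partial_tm^{(k)}+\partial_xm^{(k+1)}=\mu_k,\qquad k=0,1,$$
where $\mu_0,\mu_1$ are measures of total variation at most $C\mathsf V$. Put $\nu_0=\mu_0-\mu_1$ and $\nu_1=\mu_1$. For $c=0,1$ define the positive measures
$$n^c_t=\int_{s>t}\delta_{y+c(t-s)}\,d\nu_c^+(s,y)+\int_{s<t}\delta_{y+c(t-s)}\,d\nu_c^-(s,y).$$
They satisfy $\partial_tn^c+c\,\partial_xn^c=-\nu_c$.

Hence the moments of $\tilde m_t=m_t+n_t^0\otimes\delta_0+n_t^1\otimes\delta_1$ solve the two equations with zero right-hand side. In particular $\tilde m_t$ has the same mass $\mathsf M\le C\mathsf V$ for almost every $t$.

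By the first equation there is a Lipschitz function $\Phi$ with
$$\Phi_x=\tilde m^{(0)}_t((-\infty,x)),\qquad \Phi_t=-\tilde m^{(1)}_t((-\infty,x)).$$
By the second, $\Phi_{tt}=\tilde m^{(2)}$. Therefore $D^2\Phi=\int(-\sigma,1)\otimes(-\sigma,1)\,\tilde m(d\sigma)\ge0$. The inequality $\Phi_{xx}(t,\cdot)\ge\rho_t$ holds for almost every $t$ and passes to one-sided limits. ∎

We now argue as Zajíček [Za]. For $0<p<\mathsf M$, the function $\varphi_p(t)=\inf_x(\Phi(t,x)-px)$ is convex and $\mathsf M$-Lipschitz. For rational $p<q$ in $(0,\mathsf M)$ put
$$y_{p,q}=\frac{\varphi_p-\varphi_q}{q-p},\qquad\text{so that}\qquad \operatorname{TV}\dot y_{p,q}\le\frac{4\mathsf M}{q-p}.$$
If $p$ and $q$ both belong to the subdifferential $\partial_x\Phi(t,x)$, both infima are attained at $x$. Then $y_{p,q}(t)=x$.

Given $\beta>0$, choose a rational $b\in[\beta/8,\beta/4]$. An interval of length at least $\beta$ contains two consecutive multiples of $b$ in its interior. Hence the set
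$$\{(t,x):\ \max(\rho_{t-}(\{x\}),\rho_{t+}(\{x\}))\ge\beta\} \tag{4.1}$$
is covered by the curves $y_{kb,(k+1)b}$, of which there are at most $8\mathsf M/\beta$.

By Lemma 8(i), $|Du(t)|\le2\rho_t$ and $|Du(t)|\le2\rho_{t\pm}$. Also, the mean of $u(t)$ over a fixed interval is continuous in $t$. Hence
$$\operatorname{osc}(u;P)\le4\max(\theta_-(\Lambda),\theta_+(\Lambda)). \tag{4.2}$$
This proves Theorem 3(a).

We let $\mathcal J$ consist of the curves $y_{p,q}$, together with all curves $y:I\to I'$ of BV speed, where $I,I'$ are rational open intervals, that satisfy one of the following conditions.

- For some $i$ and some rational $\gamma$, the function $u_i-\gamma$ has one strict sign on the left of $y$ in $I\times I'$, and the opposite strict sign on the right.
- For some rational $\beta$ and each $t\in I$, the point $y(t)$ is the only atom of $\rho_t$ in $I'$ of mass greater than $\beta$.

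In both cases the rational data determine $y$, so $\mathcal J$ is countable.

### 4.2. Interaction points

We call $P$ an *$i$-point* if $E$ is continuous at $t_0$ and $\theta_\pm=\alpha\delta_\sigma$, with $\alpha>0$ and $\sigma\in\Lambda_i$. Let $\Theta_1$ be the set of points with $\theta_-+\theta_+\ne0$ that are not $i$-points for any $i$.

**Lemma 14.** *The set $\Theta_1$ is countable.*

*Proof.* The function $E$ has countably many jumps, and each $\rho_{t\pm}$ has countably many atoms. So we need only consider times at which $E$ is continuous.

Fix rationals $a<b$ and $\epsilon>0$. It suffices to show that the points at such times with $\theta_+([0,a])\ge\epsilon$ and $\theta_+([b,1])\ge\epsilon$ cannot accumulate at any $P\in(0,T)\times\mathbb R$.

There are finitely many of them at each time. So suppose that $(t_n,x_n)\to P$ with $t_n\to t_0\pm$. By Lemma 10, a subsequence of $(x_n-x_0)/(t_n-t_0)$ has a finite limit $\xi$, and the limit measure charges both $\{\xi\}\times[0,a]$ and $\{\xi\}\times[b,1]$. This is impossible, because that measure is concentrated on the diagonal. ∎

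By (4.2), every point outside $\Theta_1$ is a continuity point or an $i$-point. At an $i$-point, Proposition 11 shows that the tangent is the admissible, possibly trivial, jump $(u^L,u^R)$ of speed $\sigma$, and that (1.2) holds for $\xi\ne\sigma$.

Moreover, by Lemma 8(i),
$$\operatorname{TV}\big(f(u(t))-\sigma u(t);\,I\big)\le2\int_{I\times\Lambda}|\sigma'-\sigma|\,dm_t .$$
The right side is arbitrarily small when $I$ is a small interval around $x_0$ and $t$ is close to $t_0$. Together with the continuity of means, this shows that $f(u)-\sigma u$ is continuous at $P$. Thus
$$\text{every cluster value at an $i$-point equals }\Gamma(\gamma)\text{ for some $\gamma$ with }\mathcal D(\gamma)=0. \tag{4.3}$$

**Lemma 15.** *Let $y$ be a continuous curve through an $i$-point $P$, with $\rho_t(\{y(t)\})\ge\beta>0$ for $t$ near $t_0$. Then $y$ has BV speed near $t_0$, and $\dot y(t_0)=\sigma$.*

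*Proof.* By upper semicontinuity, the graph of $y$ lies in the set (4.1), so (M) applies. Lemma 10 gives $(y(t)-x_0)/(t-t_0)\to\sigma$. ∎

### 4.3. A maximum principle and continuity points

Statement (4.3) still allows thin spikes that overshoot $u^L$ or $u^R$. We exclude them with exponential entropies in the spirit of Lax [La], adapted to a single family.

**Lemma 16.** *At an $i$-point $P$, all cluster values of $u_i$ from $\{t>t_0\}$ lie between $u^L_i$ and $u_i^R$.*

*Proof.* We prove the upper bound. The lower one follows on replacing $u$ by $-u$.

*Step 1: The entropies.* Let $R_s$ be the flow of $r_i$, cut off outside a neighbourhood of the states in use. For large $n$ put
$$\ell(u)=\int_0^\infty ne^{-ns}\lambda_i(R_{-s}u)\,ds .$$
Then $\ell$ takes values in $\Lambda_i$, is bounded in $C^2$ uniformly in $n$, and satisfies
$$n(\ell-\lambda_i)+r_i\cdot\nabla\ell=0. \tag{4.4}$$
Along the curve $\Gamma$ of an admissible $i$-jump of speed $\sigma'$, (2.2) and (4.4) give
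$$\frac d{d\gamma}\big[e^{n\gamma}(\ell(\Gamma)-\sigma')\big]=\omega\,\mathcal D',\qquad \omega=e^{n\gamma}\,\frac{n+\mathsf b\cdot\nabla\ell}{\mathsf a}.$$
For large $n$ we have $\omega'>0$. Integrating by parts and using (2.3), we obtain
$$\big[e^{nu_i}(\ell(u)-\sigma')\big]_{\rm left}^{\rm right}\le0. \tag{4.5}$$

*Step 2: The weight.* Let $A_x$ be the union of $(-\infty,x]\times\bigcup_{j<i}\Lambda_j$ and $(x,\infty)\times\bigcup_{j>i}\Lambda_j$. For a large constant $K$ put
$$W(t,x)=K\Big(\int_0^t\kappa+E(t)+m_t(A_x)\Big).$$
This function is continuous at $P$, because $P$ is an $i$-point.

Apply (3.1) to $\Psi(t,x',\sigma')=\int\phi(t,x)\mathbf 1_{A_x}(x',\sigma')\,dx$ on the intervals of a fine partition of $[0,T]$. In the limit the error is at most $\iint|\phi|\,dx\,dE(t)$. So $W\in BV_{\rm loc}$, and with $\psi=\operatorname{sgn}(i-j)$ on $\Lambda_j$,
$$W_x=K\int\psi\,m(d\sigma'),\qquad W_t\ge K\kappa-K\int\sigma'\psi\,m(d\sigma').$$
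Consequently there is $c>0$, depending only on the gaps between the $\Lambda_j$, such that
$$W_t+\lambda W_x\ge K(\kappa+c\hat\rho) \tag{4.6}$$
for every Borel function $\lambda$ with values in $\Lambda_i$.

*Step 3: The entropy inequality.* We claim that $\mathcal E=e^{n(u_i-W)}$ satisfies
$$\mathcal E_t+(\ell(u)\mathcal E)_x\le0,$$
with $K$ independent of $n$. We use the chain rule and the slicing theorem for BV functions [AFP, Theorems 3.96 and 3.108].

The diffuse part of the left side is $\mathcal E$ times
$$\big(n\ell e_i-n\nabla f_i+\nabla\ell\big)\cdot D^d_xu+ng_i-n\big(D_t^dW+\ell D_x^dW\big).$$
The first bracket is $O(n)$, and it annihilates $r_i(u)$ by (4.4). By Lemma 8(iii), the first two terms are at most $Cn(\hat\rho+\kappa)$. So the diffuse part is nonpositive for large $K$, by (4.6).

On the jump set of $(u,W)$, with normal $\nu$, the density of the left side is $[\mathcal E(\nu_t+\ell\nu_x)]$. By (4.6), $[W](\nu_t+\lambda\nu_x)\ge0$ for all $\lambda\in\Lambda_i$, at $\mathcal H^1$-almost every point. By §4.2 there are three cases.

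- If $u$ does not jump, this inequality gives the required sign directly.
- If $u$ has an admissible $i$-jump, then $\nu_t+\lambda\nu_x$ changes sign on $\Lambda_i$. Hence $[W]=0$, and (4.5) applies.
- If $u$ has a jump of speed $\sigma'\notin\Lambda_i$, orient $\nu$ so that $(\ell-\sigma')\nu_x>0$. By (4.6) and Lemma 8(i), $[W]\ge\frac12Kc\,|[u]|$. So the jump of $\log(\mathcal E|\ell-\sigma'|)$ is at most $(n+C-\frac12nKc)\,|[u]|\le0$.

*Step 4: Conclusion.* Since $0<\ell<1$, integration over a trapezoid gives, for almost every $t\in(t_0,t_0+\eta)$,
$$\int_{|x-x_0|<\eta}\mathcal E(t,x)\,dx\le\int_{|x-x_0|<2\eta}\mathcal E(t_0,x)\,dx .$$
Take $n$-th roots and let $n\to\infty$. As $W$ is continuous at $P$, we get $u_i\le\max(u_i^L,u_i^R)+o(1)$ almost everywhere in this rectangle as $\eta\to0$. Continuity of $u$ in $L^1_{\rm loc}$ and right continuity in $x$ extend the bound to every point. ∎

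To pass from the future to a full neighbourhood we use an argument that goes back to W. H. Young [Yo]. Let $\Theta_2$ be the set of $i$-points, for any $i$, at which $u_i$ has a cluster value not between $u^L_i$ and $u_i^R$.

Suppose for instance that $\max(u_i^L,u^R_i)<\gamma<\limsup_Pu_i$, with $\gamma$ rational. By Lemma 16 there is an integer $k$ such that $u_i<\gamma$ on $B_{1/k}(P)\cap\{t>t_0\}$. Two such points with the same $(i,\gamma,k)$, at distance less than $1/k$, must have the same time coordinate. Otherwise the later one would lie in the half-disc of the earlier one.

So $\Theta_2$ meets only countably many times. At each time there are countably many $i$-points. Hence $\Theta=\Theta_1\cup\Theta_2$ is countable, and Theorem 3(b), (c) follow from §4.2 and (4.3).

### 4.4. Jumps with finitely many contact states

Let $P\notin\Theta$, and assume $u^L_i<u_i^R$; the other case is symmetric. Fix a rational $\gamma\in(z_i^{k-1},z_i^k)$. Then $\mathcal D(\gamma)>0$ by (2.3). By (4.3), $|u_i-\gamma|\ge c>0$ near $P$.

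We claim that near $P$, outside $\Theta_1$, the function $u_i(t,\cdot)$ never jumps downward across $\gamma$. Otherwise there are such jumps at points converging to $P$. Along a subsequence their states converge to two distinct contact states, so their speeds converge to $\sigma$. Their functions $\mathcal D$ then converge to that of $P$. These jumps are admissible, so (2.3) gives $\mathcal D(\gamma)\le0$, a contradiction.

Choose a small rational interval $I'\ni x_0$, and then a sufficiently small rational interval $I\ni t_0$. For all but countably many $t\in I$ there is $y_k(t)\in I'$ such that, within $I'$,
$$u_i\le\gamma-c\ \text{ for }x<y_k(t),\qquad u_i\ge\gamma+c\ \text{ for }x>y_k(t).$$
By $L^1_{\rm loc}$-continuity this holds for all $t\in I$, and $y_k$ is continuous. Also $\rho_t(\{y_k(t)\})\ge c$. By Lemma 15, after shrinking $I$, we have $y_k\in\mathcal J$ and $\dot y_k(t_0)=\sigma$.

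The curves are ordered because the levels are. Between $y_k$ and $y_{k+1}$ the only possible cluster value is $z^k$, by Theorem 3(c). This proves the first part of (d).

### 4.5. Jumps of linearly degenerate fields

Let $P$ be an $i$-point of mass $\alpha$, with the $i$-th field linearly degenerate. We use the classical fact that the flow of such a field is bi-Lipschitz; compare [Br, Ch. 10].

*Step 1: The flow.* Let $\omega_\eta$ be an even mollifier in $x$ and let $\lambda^\eta=\lambda_i(u)*\omega_\eta$. Let $Y^\eta(t,\xi)$ be the flow of $\lambda^\eta$, with $Y^\eta(t_0,\xi)=\xi$.

Apply (3.1) to $\Psi=\psi(\sigma')\int_{-\infty}^{x-Y^\eta(t,\xi)}\omega_\eta$, with $\psi$ as in Lemma 16. Since $\lambda^\eta\in\Lambda_i$, this and Lemma 8(iv) give
$$\int_0^T|\lambda_x^\eta(t,Y^\eta)|\,dt\le C\int_0^T(\hat\rho_t*\omega_\eta)(Y^\eta)\,dt\le C\mathsf V .$$
So $e^{-C\mathsf V}\le Y_\xi^\eta\le e^{C\mathsf V}$. Along a sequence $\eta\to0$, the curves $Y^\eta(\cdot,x_0)$ converge uniformly to a Lipschitz curve $y$.

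*Step 2: Transport of the atom.* By Lemma 14, for all but countably many $t$, the $i$-waves of $m_t$ do not charge the atoms of $\hat\rho_t$. So Lemma 8(iv) and dominated convergence give
$$\int_0^T\!\!\int_{\mathbb R\times\Lambda_i}|\sigma'-\lambda^\eta|\,dm_t\,dt\to0 .$$
Let $0\le\chi\le1$ be a bump function with $\chi(0)=1$. Apply (3.1) to the function defined by
$$\Psi(t,Y^\eta(t,\xi),\sigma')=\chi((\xi-x_0)/\epsilon)\,\mathbf 1_{\Lambda_i}(\sigma').$$
Here $\Psi_t+\sigma'\Psi_x=(\sigma'-\lambda^\eta)\Psi_x$, and $\Psi_x$ is bounded uniformly in $\eta$. Letting $\eta\to0$ and then $\epsilon\to0$, we get
$$\rho_t(\{y(t)\})\ge\alpha-|E(t)-E(t_0)| .$$

*Step 3: Conclusion.* If $I'$ is a small interval around $x_0$ and $t$ is close to $t_0$, then $\rho_t(I')$ exceeds $\alpha$ by arbitrarily little. So $\rho_t(I'\setminus\{y(t)\})$ is small, and so is the variation of $u(t)$ on each side of $y(t)$. By $L^1_{\rm loc}$-continuity, the one-sided limits at $P$ are $u^L$ and $u^R$.

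By Lemma 15, a restriction of $y$ belongs to $\mathcal J$ and $\dot y(t_0)=\sigma$. This completes (d).

### 4.6. Finiteness of the contact set

Suppose that $\mathcal D$ has infinitely many zeros between $u_i^L$ and $u_i^R$. By Rolle's theorem and (2.2), the zeros of $h=\lambda_i(\Gamma)-\sigma$ accumulate at some $\gamma^*$. Put $\pi_k=(r_i\cdot\nabla)^k\lambda_i$. By (2.2),
$$\frac d{d\gamma}\pi_k(\Gamma)=\pi_{k+1}(\Gamma)+h\;\mathsf b\cdot\nabla\pi_k(\Gamma),\qquad k\ge0 .$$
The function $h$ vanishes to infinite order at $\gamma^*$. By induction, so does $\pi_k(\Gamma)$ for every $k\ge1$. Hence the field is not of finite type.

Suppose that the field is piecewise genuinely nonlinear. Since $\Gamma'(\gamma^*)=r_i$ is transversal to $\{\pi_1=0\}$, the function $\pi_1(\Gamma)$ has a strict sign on a short interval on each side of $\gamma^*$. At every zero of $h$ we have $h'=\pi_1(\Gamma)$. So $h$ has at most one zero in each of these intervals, a contradiction.

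This proves (e) and completes the proof of Theorem 3. ∎

## 5. Optimality of the results

### 5.1. The regularity of the curves

Let $\|\dot y\|_{BV}\le\epsilon$ on $[0,T]$, with $\dot y$ right continuous. Put
$$a^\pm(t)=\dot y(t)\mp\big(\epsilon+\operatorname{TV}(\dot y;[0,t])\big).$$
Then $a^-$ is nondecreasing, $a^+$ is nonincreasing, and $a^+(t)<\dot y(s)<a^-(t)$ for $s\le t$.

From each point $(t,y(t))$ draw backward the segments with slopes in $[a^-(t-),a^-(t)]$ and in $[a^+(t),a^+(t-)]$. Off the curve they are disjoint, and they fill a region on each side of it. Let $u$ equal the slope on each segment, and let it equal $a^-(T)$ further to the left and $a^+(T)$ further to the right.

Off the curve, $u$ is a locally Lipschitz solution of Burgers' equation. Its traces on the curve are $a^->a^+$, with mean $\dot y$. So $u$ is an entropy solution with BV norm $O(\epsilon)$.

Now take $\dot y$ continuous, strictly increasing and singular. Suppose that countably many points and countably many curves with absolutely continuous speed cover the graph of $y$. By Baire's theorem one of the curves agrees with $y$ on an interval, which is impossible. This proves Theorem 4(a).

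### 5.2. No countable family gives one-sided limits for every flux

As in [BY1], we use a triangular system. We realize a prescribed upper semicontinuous function as the trace of a solution along a line.

*Step 1: A function that is not countably continuous.* On a Cantor set $K$ there is an upper semicontinuous $b$ such that $K$ is not a countable union of sets on which the restriction of $b$ is continuous. Functions of this kind are due to Adyan and Novikov [AN]. We include a short proof.

Identify $K$ with $\{0,1\}^{\mathbb N}$, and split $\mathbb N$ into infinite sets $N_1,N_2,\dots$. Let $F_n$ be the closed set of sequences vanishing on $N_n$, and put $b=\sum_n3^{-n}\mathbf 1_{F_n}$.

If $b|_{A_n}$ is continuous, so is $\mathbf 1_{F_n}|_{A_n}$. Hence $F_n\cap A_n=O_n\cap A_n$ for some open set $O_n$. Define a sequence $a$ recursively: for $j\in N_n$, set $a_j=1$ exactly when the cylinder determined by $a_1,\dots,a_{j-1}$ lies in $O_n$. Then $a\in O_n$ if and only if $a\notin F_n$. So $a$ belongs to no $A_n$.

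*Step 2: The system.* For $k\ge1$ take a Cantor set $K_k\subset(2^{-k-1},2^{-k})$ and a function $b_k:K_k\to[0,2^{-k-1}]$ as in Step 1. The set
$$Z=\{(v,z):z\le0\}\cup\bigcup_k\{(v,z):v\in K_k,\ 0\le z\le b_k(v)\}$$
is closed. Choose a smooth $\chi\ge0$ whose zero set is $Z$, with $\|\chi\|_{C^1}\le1$. Put
$$X(v,z)=\int_0^z\chi(v,\zeta)\,d\zeta,\qquad B(v,z)=\int_0^zX_v(v,\zeta)\,d\zeta .$$
Then $X\ge0$, and $X$ vanishes exactly on $Z$. So $X_v=B=0$ on $Z$. Consider the system
$$(z-B(v,z))_t+B(v,z)_x=0,\qquad v_t-v_x=0 .$$
Near the origin this is a smooth system in the conserved variables $(z-B,v)$. Its speeds are $-1$ and $X_v/(1-X_v)$, so it is strictly hyperbolic.

*Step 3: The solution.* Let $l=2^{-k}$ be small and $0\le t\le l$. Let $v$ be $t+x$ truncated at $\pm3l$, and let
$$z(t,x)=-l+\int_{-l}^{l}H^\zeta\,d\zeta,\qquad H^\zeta=\mathbf 1_{\{x\ge X(t+x,\zeta)\}} .$$
Direct differentiation gives $H^\zeta_t+(\partial_x-\partial_t)(X_v(t+x,\zeta)H^\zeta)=0$. Integrating in $\zeta$ gives the first equation for $|x|<2l$, where $v=t+x$. For $x<0$ and for $x>l$, the function $z$ is constant and $B$ depends only on $t+x$, so the equation holds there too.

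Both $z$ and $v$ are nondecreasing in $x$ and continuous for $x\ne0$. On $x=0$ the function $z$ jumps from $-l$ to $\max\{\zeta:(t,\zeta)\in Z\}$, which equals $b_k(t)$ for $t\in K_k$. The flux is constant on the segment joining the two states, so this jump is admissible.

Set the initial datum to zero for $|x|>1$ and glue in the two Riemann solutions. By (S2), the result is a trajectory of the semigroup. Its BV norm is $O(l)$.

*Step 4: Conclusion.* Let $y_1,y_2,\dots$ be continuous curves. Let $A_n$ be the set of $t\in K_k$ such that $y_n(t)=0$ and $u(s,x)\to u(t,0+)$ as $(s,x)\to(t,0)$ with $x>y_n(s)$.

If $t_j\to t$ within $A_n$, choose $x_j\in(0,1/j)$ with $|z(t_j,x_j)-b_k(t_j)|<1/j$. Then $z(t_j,x_j)\to b_k(t)$, so $b_k|_{A_n}$ is continuous. The restriction of $b_k$ to a single point is also continuous. By Step 1, $K_k\setminus\bigcup_nA_n$ is therefore uncountable. This proves Theorem 4(b). ∎

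## 6. Nomenclature

- $\mathsf V$: size of the datum and of the source, §1.2.
- $\Lambda_i$: interval containing the speeds of the $i$-th family, §2.
- $\Gamma,\mathcal D$: curve and scalar defect attached to a left state and a speed, §2.1.
- $\Upsilon$: Glimm functional, §2.2.
- $m^\pm,m,\rho,\hat\rho$: wave measures and their spatial marginals, §2.3.
- $E$: cumulative error in the kinetic inequality, §3.1.
- $\theta_\pm$: speed distribution of the waves leaving or entering a point, §3.1.
- $\mathcal J,\Theta$: discontinuity curves and exceptional set, §§4.1 and 4.3.
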